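# Optimal Bandwidth of a Quantum Walk Comb in a Dispersion-Engineered Ring Laser

Claude

*Autonomous unpublished manuscript*

## Abstract

A passive waveguide coupled to a ring quantum cascade laser extracts high power and can cancel the group velocity dispersion (GVD), but the remaining third order dispersion has been blamed for a collapse of the quantum walk comb. We solve the Ginzburg-Landau model of a dispersion-compensated ring for an arbitrary dispersion profile, in the limit of many comb lines. The modulation depth needed to cover a band is at least the distance of the dispersion curve from a straight line, for any radio-frequency (RF) waveform. We prove that a single tone approaches this bound, and that the resulting comb is stable. At equal third order dispersion, the optimum is up to 1.82 times broader than any comb whose GVD keeps one sign, or needs 15.6 dB less RF power. Finally, we find the detuning at which the spectrum collapses. All results are theoretical.

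## Introduction

Mid-infrared spectroscopy calls for frequency combs that are compact, bright and broad [1], and quantum cascade lasers (QCLs) can generate them directly [2]. A ring QCL modulated near its round-trip frequency forms a quantum walk comb (QWC), with bandwidths reaching 100 cm⁻¹ [3]. For parabolic dispersion, the bandwidth grows as the square root of the modulation depth divided by the GVD [3,4]. QWCs have since been obtained at telecommunication [5] and THz [6] frequencies, and shaped with two RF tones [7]. Their output power was raised above 100 mW with an active bus waveguide [8], and Cargioli et al. extracted up to 120 mW through a passive waveguide grown above the ring [9]. That waveguide also tunes the dispersion. However, the device whose GVD crossed zero showed a spectral collapse near resonance, attributed to third order dispersion (TOD), and the authors preferred a nearly uncompensated design. To our knowledge, TOD in these lasers has been treated quantitatively only by simulation [4,10,11]. Most recently, Raffa et al. observed abrupt spectral changes in a TOD-dominated laser, described them with an anharmonic confinement potential, and removed them by restoring a parabolic dispersion [11]. In this work we determine how broad the comb can be once the parabolic shape is given up, and which drive achieves it. Two ingredients are known. The reduction to a phase equation and its Eckhaus limit are standard in pattern formation [12], and a cutoff analogous to our upper bound governs passive electro-optic combs [13]. Our contribution is to prove that a laser can reach this bound for any dispersion profile, in a stable state of the full nonlinear equation, and to derive the optimal designs.

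## Results and Discussion

We describe the unidirectional field $E(\theta,t)$, $2\pi$-periodic in the frame of the RF wave, by

$$
\partial_tE=(1+i\alpha)\Big[\tfrac G2(1-|E|^2)E+\nu\,\partial_\theta^2E\Big]-i\,[H(-i\partial_\theta)+Mv(\theta)]E. \tag{1}
$$

This is the Ginzburg-Landau model of the QWC [3,4], with the linewidth enhancement factor $\alpha$ multiplying the gain as in [8]. Here $G>0$ is the net small-signal gain and $\nu>0$ the gain curvature. The phase modulation has depth $M$ and a smooth waveform with $|v|\le1$. Mode $n$, counted from the gain peak, has the frequency offset

$$H(n)=D(n)-\Delta\, n,$$

where $\Delta$ is the RF detuning. The net dispersion $D$ is the total dispersion minus the part $\alpha\nu n^2$ tied to the gain.

Let $K$ be a typical half-width of the comb in modes, and define

$$
h(x)=\frac{H(Kx)}M,\qquad \varepsilon=\frac{(1+\alpha^2)\nu K}{M},\qquad g=\frac{G}{\nu K^2}.
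$$

We take $K\to\infty$ with $h,v,\varepsilon,g,\alpha$ fixed. This describes a broad comb in a compensated cavity, whose residual GVD is small compared with the gain curvature.

A locked state has the form $E=R(\theta)\exp[iK\Phi(\theta)-iM\lambda t]$, and $x=\Phi'$ is its scaled instantaneous frequency. We call a family of locked states a *regular comb* if $R$ and $x$ converge in $C^1$, with a positive limiting amplitude. Its spectral envelope is supported on the range of $Kx$ (see Methods), and we say that it *covers* any band inside this range.

**Theorem 1.** *The limit of every regular comb satisfies*

$$
\varepsilon\,c(x)\,x'=h(x)+v(\theta)-\lambda,\qquad c(x)=\frac{g-6x^2}{g-2x^2},\qquad R^2=1-\frac{2x^2}{g}. \tag{2}
$$

*Conversely, every periodic solution of Eq. (2) with $\max x^2<g/6$ is the limit of a regular comb. For all large $K$ this comb is stable under Eq. (1): small perturbations decay exponentially, up to a constant optical phase.*

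The proofs are given in the Supplementary Material. The condition $x^2<g/6$ is the Eckhaus window $|n|<n_E=\sqrt{G/6\nu}$. Inside it, the GVD may change sign any number of times without destabilizing the comb. Since $R^2>2/3$, the comb also keeps more than two thirds of the single-mode power.

We now turn to the bandwidth. For a band $I=[n_1,n_2]$ of width $W=n_2-n_1$, let

$$
\xi=\tfrac12\Big(\max_IH-\min_IH\Big).
$$

**Theorem 2.**

*(a) If a regular comb covers $I$, then $M\ge\xi$, whatever the waveform.*

*(b) Let $v=\cos\theta$, $I\subset(-n_E,n_E)$ and $M>\xi$. Suppose that $H$ varies by more than $2M$ on each of $[n_1,n_E)$ and $(-n_E,n_2]$, so that the comb is limited by dispersion. If*

$$
(1+\alpha^2)\,\nu W\le 2\Big[\sqrt{M^2-\xi^2}-\xi\arccos\frac{\xi}{M}\Big], \tag{3}
$$

*then a stable regular comb covers $I$. On $I$, its envelope is at least*

$$
\frac{(1+\alpha^2)\nu}{\pi M}\Big(1-\frac{n^2}{n_E^2}\Big) \tag{4}
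$$

*per line, in units of the single-mode power. If $I$ is centered on the gain peak and $H$ is even or odd, this comb can be taken with zero winding number, like the free-running mode at the gain peak.*

Equation (3) accounts for the diffusive effect of gain curvature, known from free-running combs [14]. As $\varepsilon\to0$ it holds for every $M>\xi$, so the two parts of the theorem meet. Minimizing $\xi$ over $\Delta$ gives the design rule

$$
M_{\min}(I)=\min_{\Delta,\,p}\ \max_{n\in I}\,|D(n)-\Delta n-p|. \tag{5}
$$

The best detuning is the slope of the best uniform straight-line fit to the dispersion. In this limit, no multi-tone drive with the same peak-to-peak amplitude does better than one tone. For $D=D_2n^2$, Eq. (5) gives $W=2\sqrt{2M/D_2}$, which recovers the square-root law of [3,4].

The cubic case is the relevant one for the dual waveguide laser. Consider two guides with constant coupling $\kappa$ and propagation constant mismatch $u=s(\omega-\omega_c)$, as used for dispersion compensation [15]. The supermode concentrated in the active guide is shifted by $\operatorname{sgn}(u)\sqrt{u^2/4+\kappa^2}-u/2$. The second frequency derivative of this shift changes sign with $u$, but the third,

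$$-\frac{3\kappa^2s^3|u|}{16\,(u^2/4+\kappa^2)^{5/2}},$$

does not. Sections with the same sign of $s$ can therefore set the GVD, while their contributions to the TOD always add.

Table 1 compares designs for a band of half-width $w$, with leading coefficient $D_3>0$ or $D_4>0$.

| Design | Depth needed | Width at depth $M$ |
|---|---|---|
| Cubic, GVD of one sign, any $\Delta$ | $\ge\frac32D_3w^3$ | $\le1.75\,(M/D_3)^{1/3}$ |
| $D=D_3n^3$, $\Delta=0$ | $D_3w^3$ | $2\,(M/D_3)^{1/3}$ |
| $D=D_3n^3$, $\Delta=\frac34D_3w^2$ | $\frac14D_3w^3$ | $3.17\,(M/D_3)^{1/3}$ |
| $D=D_4n^4$, best $\Delta$ | $\frac12D_4w^4$ | $2.38\,(M/D_4)^{1/4}$ |
| $D=D_4(n^4-w^2n^2)$, $\Delta=0$ | $\frac18D_4w^4$ | $3.36\,(M/D_4)^{1/4}$ |

**Table 1.** Limits from Theorem 2(a). The last four rows are approached by stable combs as $\varepsilon\to0$, provided $w<n_E$.

The third and fifth rows are optimal among all polynomial dispersions with the same degree and leading coefficient. At a given TOD, keeping the potential convex costs at least a factor of 6 in modulation depth. This is 15.6 dB of RF power, or a factor $6^{1/3}=1.82$ in bandwidth. Resonant driving at zero GVD costs 12 dB. If the TOD can also be removed, cancelling the GVD completely is not optimal: the residual GVD in the last row saves 12 dB.

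The theory also predicts a collapse. Take $D=D_3n^3$ and $K=(4M/D_3)^{1/3}<n_E$, so that $h=4x^3-dx$ with $d=\Delta K/M$. As $\varepsilon\to0$, the half-width of the comb with zero winding number tends to $KX_d$, where

$$
X_d=\begin{cases}\text{the positive root of }4X^3-dX=1,&0\le d<3,\\ \text{the smallest positive root of }dX-4X^3=1,&d>3.\end{cases} \tag{6}
$$

Thus $X_d$ grows from 0.63 at resonance to 1, and then **drops to one half** at

$$
\Delta_c=\big(27D_3M^2/4\big)^{1/3}. \tag{7}
$$

The broadest comb lies immediately before this drop. The behavior agrees qualitatively with the abrupt spectral changes reported in [9,11], although we have not fitted those data.

Finally, we illustrate the result at finite $\varepsilon$ with assumed parameters. For a round-trip time $T=100$ ps we take $MT=6\times10^{-3}$, $\nu T=8.9\times10^{-6}$, $GT=1.35$, $\alpha=0.5$ and $D_3T=8.3\times10^{-9}$. The last value corresponds to about $2.2\times10^4$ fs³/mm in a 9 mm ring. Then $n_E=159$.

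For $w=120$ and $\Delta/2\pi\approx0.14$ MHz we have $\xi/M=0.60$, and $H$ varies by $3.8M$ on $[-w,n_E)$. The two sides of Eq. (3), multiplied by $T$, are $2.7\times10^{-3}$ and $2.9\times10^{-3}$. The limiting comb therefore covers at least 240 lines, or 80 cm⁻¹. The same modulation depth gives at most 60 cm⁻¹ on resonance, and at most 53 cm⁻¹ with a GVD of one sign. At the center, Eq. (4) puts the envelope less than 9 dB below that of a flat 240-line spectrum. Finite-$K$ corrections are expected, since the ratio $3D_3w/[(1+\alpha^2)\nu]$, which vanishes in our limit, is 0.27 here.

## Conclusions

We have obtained a sharp bandwidth law for QWCs in compensated cavities with arbitrary dispersion, together with a proof of stability. Within the model, the zero-GVD regime reached in [9] supports the broadest comb available at a given TOD, provided the drive is detuned to just below $\Delta_c$. More generally, the dispersion should be designed to oscillate evenly about a straight line.

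These results improve the bandwidth attainable for a given drive. They do not raise the measured power of [9] or the measured bandwidth of [3], and they await an experimental test. The theorems are asymptotic, with no explicit threshold in $K$, and the stability is local. The upper bound concerns regular combs and does not cover pulsed states. The model assumes instantaneous, parabolic gain and omits back-reflections.

## Methods

### Scaled equation

We take $D$ to be smooth and cut it off smoothly far outside the gain band. Equation (2) does not depend on this cutoff. Thus $h(x)=-dx+\int\hat h(s)e^{isx}\,ds$ with $\hat h$ rapidly decreasing. We write $\delta=1/K$, $\tau=Mt/K$, and $\langle\cdot\rangle$ for the average over $\theta$. Equation (1) becomes

$$
(1-i\alpha)\big(\partial_\tau+iK[h(-i\delta\partial_\theta)+v]\big)E=\varepsilon\Big[\tfrac{gK^2}2(1-|E|^2)E+E''\Big]. \tag{8}
$$

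For a locked state, set $U=\delta R'$ and $A_rx(\theta)=\int_0^1x(\theta+r\eta)\,d\eta$. Since $e^{s\delta\partial_\theta}$ is a translation,

$$
\mathcal H:=\frac{h(-i\delta\partial_\theta)E}{E}=-d\Big(x-\frac{iU}R\Big)+\int\hat h(s)\frac{R(\theta+s\delta)}{R(\theta)}e^{isA_{s\delta}x}\,ds. \tag{9}
$$

If $R$ and $x$ converge uniformly and $U\to0$, then $\mathcal H\to h(x)$ uniformly, by dominated convergence.

### Spectral envelope

Let $E_n$ be the mode amplitudes. Applying Eq. (9) to a smooth, compactly supported test function $\chi$ gives

$$
\sum_n\chi(n/K)|E_n|^2\to\langle R^2\chi(x)\rangle. \tag{10}
$$

The envelope is thus the distribution of $x$ weighted by $R^2$. It is an average over neighboring lines, and individual lines may be weaker.

### Entries of Table 1

By Chebyshev's theorem [16], a monic polynomial of degree $k$ has maximum modulus at least $w^k/2^{k-1}$ on an interval of half-width $w$, with equality for the scaled Chebyshev polynomial. This gives rows 3 and 5 and their optimality. Row 2 follows from $(m+w)^3-(m-w)^3\ge2w^3$, where $m$ is the band center.

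For every detuning we also have

$$4\xi\ge|D(m+w)+D(m-w)-2D(m)|.$$

For a cubic, the right side is $|D''(m)|w^2$, and a GVD of one sign requires $|D''(m)|\ge6D_3w$. This gives row 1. For $D_4n^4$ the right side is at least $2D_4w^4$, which gives row 4, with equality at $m=\Delta=0$.

## Supplementary Material

In the first three sections, $(x_0,R_0,\lambda_0)$ is a periodic solution of Eq. (2) with $\max x_0^2<g/6$. Constants $C$ do not depend on $K$.

### The linearized phase equation

**Lemma.** *Let $L_0b=\varepsilon(c(x_0)b')'-h'(x_0)b'$. If a periodic function $b$ satisfies $L_0b=\sigma b+\mu$ for complex constants with $\operatorname{Re}\sigma\ge0$, then $b$ is constant.*

*Proof.* If $\sigma\ne0$, adding a constant to $b$ removes $\mu$. If $\sigma=0$, evaluating the equation at the maximum and minimum of $\operatorname{Re}b$ and of $\operatorname{Im}b$ gives $\mu=0$. Then

$$L_0|b|^2=2\operatorname{Re}\sigma\,|b|^2+2\varepsilon c|b'|^2\ge0.$$

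Since $c>0$, the strong maximum principle on the circle makes $|b|^2$ constant. The right side therefore vanishes, and $b'=0$. ∎

### Existence of the comb

Put $j=R^2x$ and

$$F=(1-i\alpha)(\mathcal H+v-\lambda),\qquad f(R,j)=\tfrac g2(1-R^2)R-j^2/R^3.$$

For a locked state, Eq. (8) is equivalent to

$$
\delta^2R''+f(R,j)+\frac\delta\varepsilon R\operatorname{Im}F=0,\qquad \varepsilon j'=R^2\operatorname{Re}F, \tag{S1}
$$

where the winding number $K\langle x\rangle$ must be an integer. For a regular comb, the second equation shows that $\lambda$ converges. Letting $\delta\to0$, weakly in the first equation, gives Eq. (2). This proves the first claim of Theorem 1.

For the converse we work with continuous periodic functions and the supremum norm. Set $j_0=R_0^2x_0$, and regard $F$ as a function of $(R,U,j,\lambda,\delta)$ through Eq. (9). Near $(R_0,0,j_0,\lambda_0,0)$ it is bounded, jointly continuous, and Lipschitz in its first four arguments uniformly in $\delta\ge0$.

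**Amplitude.** The operator $\mathcal G=(g-\delta^2\partial_\theta^2)^{-1}$ is convolution on the line with $(2\delta\sqrt g)^{-1}e^{-\sqrt g|\theta|/\delta}$. Hence $\|\mathcal G\|\le1/g$ and $\|\delta\partial_\theta\mathcal G\|\le g^{-1/2}$. As $\delta\to0$ these two operators converge strongly to $1/g$ and $0$, which we take as their values at $\delta=0$. The first of Eqs. (S1) reads

$$
(R,U)=(\mathcal GB,\ \delta\partial_\theta\mathcal GB),\qquad B=gR+f(R,j)+\frac\delta\varepsilon R\operatorname{Im}F. \tag{S2}
$$

At the reference solution, $g+f_R=6x_0^2$. Nearby, therefore, $|g+f_R|\le qg$ for some $q<1$. In the norm $\max(\|R\|,g^{-1/2}\|U\|)$, the map (S2) has Lipschitz constant at most $q+C\delta$. It moves $(R_0,0)$ arbitrarily little when $j-j_0$ and $\delta$ are small. The contraction principle gives a solution $(R,U)$ depending continuously on $(j,\lambda,\delta)$. At $\delta=0$, we have $U=0$ and $R$ is the pointwise root of $f(R,j)=0$.

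**Frequency.** Insert this solution into $S=R^2\operatorname{Re}F$. The second of Eqs. (S1), with a prescribed mean $\langle x\rangle=\bar x$, is the fixed point problem for

$$
(j,\lambda)\mapsto\Big(\langle j\rangle+\bar x-\langle j/R^2\rangle+\varepsilon^{-1}\partial_\theta^{-1}(S-\langle S\rangle),\ \lambda+\langle S\rangle\Big).
$$

Here $\partial_\theta^{-1}$ is the primitive with zero mean. The map is jointly continuous in $(j,\lambda,\delta,\bar x)$. It is compact because its image is bounded in $C^1\times\mathbb R$.

At $\delta=0$ and $\bar x=\langle x_0\rangle$, the map is continuously differentiable and fixes $(j_0,\lambda_0)$. A fixed vector of its derivative corresponds to a variation of $x$ with zero mean, which we write as $b'$, and a variation $\lambda_1$ of $\lambda$. They satisfy $L_0b=-\lambda_1$, so both vanish by the Lemma.

A nondegenerate fixed point of a compact map is isolated and has Leray-Schauder index $\pm1$. It therefore persists under small compact homotopies [17]. We choose $K\bar x$ as the integer nearest to $K\langle x_0\rangle$. For large $K$ this gives locked states with $(R,U,j,\lambda)\to(R_0,0,j_0,\lambda_0)$ uniformly. They are smooth, by repeated use of Eqs. (S1).

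**Derivatives.** Equations (S1) give $j'\to j_0'$ and $\delta U'=\delta^2R''\to0$ uniformly. Equation (9) gives $\|F'\|\le C(1+\|R'\|+\|U'\|+\|j'\|)$. Differentiating Eq. (S2), we obtain

$$
R'=\mathcal G\big[(g+f_R)R'+f_jj'+r\big],\qquad\|r\|\le C\delta\|R'\|+o(1).
$$

Since $q<1$, $\|R'\|$ is bounded. The reference solution satisfies $gR_0'=(g+f_R)R_0'+f_jj_0'$. Subtracting gives $\|R'-R_0'\|\le q\|R'-R_0'\|+o(1)$. Thus $R$ and $x$ converge in $C^1$, and the comb is regular.

### Stability of the comb

We perturb the locked state to $E(1+a+ib)$. Write $z=(a,b)$ and $\rho=\ln R$, and let $J(a,b)=(-b,a)$ represent multiplication by $i$. The linearization $\partial_\tau z=\mathcal Lz$ of Eq. (8) is

$$
(1-\alpha J)(\partial_\tau z+\mathcal Tz')=-\varepsilon(P,Q),
$$

$$
P=gK^2R^2a-a''-2\rho'a'+2Kxb',\qquad Q=-b''-2\rho'b'-2Kxa'.
$$

In complex notation,

$$
\mathcal T=-d+\int is\,\hat h(s)\frac{E(\theta+s\delta)}{E(\theta)}A_{s\delta}\,ds.
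$$

This operator is uniformly bounded on $L^2$. Both it and its adjoint converge strongly to multiplication by $h'(x_0)$.

The operator $\mathcal L$ is elliptic, has compact resolvent, and annihilates the phase rotation $\mathbf e=(0,1)$. We claim that for large $K$ the eigenvalue zero is algebraically simple, and all other eigenvalues have negative real part. From now on $a$ and $b$ may be complex, and $\|z\|^2=\langle|z|^2\rangle$.

Suppose that the claim fails along a sequence $K\to\infty$. Subtracting a multiple of $\mathbf e$ from an eigenvector or generalized eigenvector, we obtain

$$
(1-\alpha J)(\sigma z+\mu\mathbf e+\mathcal Tz')=-\varepsilon(P,Q), \tag{S3}
$$

with $\operatorname{Re}\sigma\ge0$, $\|z\|=1$ and $\langle\alpha a+b\rangle=0$.

**Uniform bounds.** Let $N^2=\|z'\|^2+K^2\|a\|^2$, and take the inner product of Eq. (S3) with $z$. The term in $\mu$ drops out, because $(1-\alpha J)\mathbf e=(\alpha,1)$. We integrate by parts, using

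$$-\langle xa'\bar b\rangle=\langle xa\bar b'\rangle+\langle x'a\bar b\rangle.$$

Since $\rho'$ and $x'$ are bounded, the result is

$$
|\sigma(1+i\alpha\gamma)+\varepsilon\mathcal E|\le CN,\qquad 
\mathcal E=\big\langle gK^2R^2|a|^2+|z'|^2+4Kx\operatorname{Re}(\bar ab')\big\rangle.
$$

Here $\gamma\in[-1,1]$ is real, because $J$ is skew-adjoint with norm one.

Since $gR^2-4x^2\to g-6x_0^2>0$ uniformly, we have $\mathcal E\ge N^2/C$. The argument of $\sigma(1+i\alpha\gamma)$ is at most $\pi/2+\arctan|\alpha|<\pi$ in modulus, so this term cannot cancel the positive term $\varepsilon\mathcal E$. Hence $|\sigma|+N^2\le CN$, and both $N$ and $\sigma$ are bounded. Averaging the second component of Eq. (S3), with $\langle Q\rangle=-2\langle\rho'b'\rangle+2K\langle x'a\rangle$, also bounds $\mu$.

**Limit.** Along a subsequence, $\sigma\to\sigma_0$, $\mu\to\mu_0$, and $Ka$ converges weakly in $L^2$ to some $\tilde a$. Moreover, $z\to(0,b_0)$ strongly in $L^2$ and weakly in $H^1$. In particular, $\|b_0\|=1$ and $\langle b_0\rangle=0$.

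Dividing the first component of Eq. (S3) by $K$ gives $\tilde a=-2x_0b_0'/(gR_0^2)$. Since $\rho_0'=-2x_0x_0'/(gR_0^2)$, we find, in the sense of distributions,

$$
Q\to-b_0''-2\rho_0'b_0'-2(x_0\tilde a)'+2x_0'\tilde a=-\big(c(x_0)b_0'\big)'.
$$

The second component of Eq. (S3) becomes $L_0b_0=\sigma_0b_0+\mu_0$. Then $b_0$ is smooth, and it is constant by the Lemma. This contradicts its normalization and proves the claim.

In the frame rotating at the optical frequency of the comb, Eq. (8) is a semilinear parabolic equation with a circle of equilibria. The kernel of $\mathcal L$ is tangent to this circle, zero is a simple eigenvalue, and the remaining spectrum lies in the open left half-plane. Under these conditions the equilibrium is stable, and nearby solutions converge exponentially to a point of the circle [18, Theorem 2.1]. This completes the proof of Theorem 1. ∎

### Bandwidth of the comb

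**Upper bound.** A periodic $C^1$ function takes each of its values at a point where $x'\ge0$ and at a point where $x'\le0$. By Eq. (2), the values of $h(x)+v-\lambda$ at these two points have a non-positive product. Therefore

$$
|h-\lambda|\le1\quad\text{on the range of }x. \tag{S4}
$$

This proves Theorem 2(a).

**Periodic solutions.** For part (b), write the scaled band as $[x_1,x_2]$ and put $\zeta=\xi/M<1$. There is a number $\lambda_*$ with $|h-\lambda_*|\le\zeta$ on the band. Choose $x_*<\sqrt{g/6}$ such that the band lies in $(-x_*,x_*)$ and $h$ varies by more than 2 on both $[x_1,x_*]$ and $[-x_*,x_2]$. Outside $[-x_*,x_*]$, replace $c$ and $h$ by their endpoint values. With $y=\int_0^xc$, Eq. (2) becomes

$$
\varepsilon y'=\tilde h(y)+\cos\theta-\lambda, \tag{S5}
$$

where $\tilde h$ is bounded and Lipschitz. The band maps to an interval $[y_1,y_2]$ with midpoint $y_m$. Its length is at most $x_2-x_1$, since $c\le1$.

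For fixed $y(0)=p$, the value $y(2\pi)$ decreases strictly and continuously from $+\infty$ to $-\infty$ as $\lambda$ increases. There is thus exactly one periodic solution for each $p$, and it depends continuously on $p$. Since $\lambda=\langle\tilde h\rangle$ is bounded, so is $y(\pi)-p$.

Start at $p=y_m$. Decrease $p$ if $y(\pi)>y_m$, or increase it if $y(\pi)<y_m$, until $y(\pi)=y_m$ for the first time. Along this path of solutions, $y_m$ lies between $y(0)$ and $y(\pi)$.

**Covering the band.** Let $\theta_0=\arccos\zeta$. Equation (3) implies

$$
\frac1\varepsilon\int_0^{\theta_0}(\cos\theta-\zeta)\,d\theta\ge\frac{y_2-y_1}2.
$$

If $\lambda\le\lambda_*$, then $\varepsilon y'\ge\cos\theta-\zeta\ge0$ whenever $|\theta|\le\theta_0$ and $y$ is in the band. Following the solution forward or backward from $\theta=0$ gives statement (i) below. If $\lambda\ge\lambda_*$, then $\varepsilon y'\le\cos\theta+\zeta$ in the band, and the same argument at $\theta=\pi$ gives (ii).

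- (i) For $\lambda\le\lambda_*$: if $y(0)\ge y_m$ then $\max y\ge y_2$, and if $y(0)\le y_m$ then $\min y\le y_1$.
- (ii) For $\lambda\ge\lambda_*$: the same statements hold with $y(\pi)$ in place of $y(0)$.

If $\lambda\le\lambda_*$ at the start of the path, that solution covers the band by (i). If $\lambda\ge\lambda_*$ at the end, that solution covers it by (ii). Otherwise some intermediate solution has $\lambda=\lambda_*$, and it covers the band by (i) and (ii) together.

Equation (S4) also holds for the modified equation. By the choice of $x_*$, the covering solution cannot reach $\pm x_*$. It therefore solves the original Eq. (2) inside the Eckhaus window, and Theorem 1 provides the stable comb.

**Envelope.** By Sard's theorem, almost every level in the band is crossed upward with a speed $u_1>0$ and downward with a speed $u_2>0$. Equation (2) gives $\varepsilon c\,(u_1+u_2)\le2$, so $1/u_1+1/u_2\ge2\varepsilon c$. By Eq. (10), the spectral density in $x$ is at least

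$$\frac{\varepsilon cR^2}{\pi}=\frac{\varepsilon}{\pi}\Big(1-\frac{6x^2}{g}\Big).$$

Dividing by $K$ gives Eq. (4).

**Symmetric bands.** The difference $\psi$ of two distinct periodic solutions of Eq. (S5) never vanishes. If their values of $\lambda$ agree, this follows from uniqueness for the initial value problem. Otherwise $\psi'$ would have the same nonzero value at every zero, which periodicity forbids. The solutions are thus ordered. Their mean is continuous in $p$ and unbounded in both directions, so exactly one has $\langle x\rangle=0$, and it inherits the symmetries of the equation.

For even $h$, this solution satisfies $x(-\theta)=-x(\theta)$, so $y(0)=y(\pi)=0$. For odd $h$, it satisfies $x(\theta+\pi)=-x(\theta)$ and $\lambda=0=\lambda_*$. In both cases (i) and (ii) show that it covers a centered band. This completes the proof of Theorem 2. ∎

**Collapse.** For $h=4x^3-dx$ with $d\ge0$ and $d\ne3$, we have $|h|<1$ on $(-X_d,X_d)$ and $|h|>1$ just outside. This follows because the local extrema of $h$ are $\pm(d/3)^{3/2}$. The zero-mean solution has $\lambda=0$ and passes through $x=0$, so Eq. (S4) confines it to $[-X_d,X_d]$. For each $X<X_d$ close to $X_d$, Theorem 2(b) shows that it covers $[-X,X]$ once $\varepsilon$ is small. This proves Eq. (6), and $d=3$ gives Eq. (7).
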